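\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\loc}{{\rm loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Heat operator and unique continuation]{Heat operator and unique continuation. Form-bounded potentials in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for the differential inequality $|\partial_tu-\Delta u|\leq|Vu|$ in three space dimensions, assuming only that $|V(\cdot,t)|$ is locally form-bounded with respect to $-\Delta$ with a small bound, uniformly in $t$. This allows time-dependent potentials from the Kato and Fefferman--Phong classes, and potentials that belong to no $L^p_{\loc}$ with $p>1$. The main step is a weighted $L^2$ estimate for the harmonic oscillator, uniform in the energy.
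\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be open and connected, $I:=(-1,0)$, and
$$
Y:=\bigl\{u\in C(\bar I;L^2_{\loc}(\Omega))\cap L^2(I;H^1_{\loc}(\Omega)):\ \partial_tu-\Delta u\in L^1_{\loc}(\Omega\times I)\bigr\}.
$$
We study solutions $u\in Y$ of the inequality
\begin{equation}
\label{ineq}
|\partial_tu-\Delta u|\leq|V||u|\quad\text{a.e. in }\Omega\times I.
\end{equation}
Put $Q(x_0,\rho):=B(x_0,\rho)\times(-\rho^2,0)$. A function $u$ \textit{vanishes to infinite order} at $(x_0,0)$ if
$$
\int_{Q(x_0,\rho)}|u|^2\,dx\,dt=O(\rho^N)\quad\text{as }\rho\to0,\text{ for every }N.
$$
Inequality (\ref{ineq}) has the \textit{strong} unique continuation property (SUC) if this, at a single point $x_0\in\Omega$, forces $u(\cdot,0)\equiv0$. It has the \textit{weak} property (WUC) if the same conclusion holds whenever $u(\cdot,0)$ vanishes on a nonempty open set.

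We write $H:=-\Delta+|x|^2$ for the harmonic oscillator on $\mathbb R^3$, and $\Pi_\lambda$ ($\lambda=3,5,\dots$) for its spectral projections. For $W\geq0$ on $\mathbb R^3$ we set
$$
[W]:=\|W^{\frac12}(-\Delta)^{-1}W^{\frac12}\|_{2\to2}.
$$
This is the best constant in $\int W|f|^2\leq[W]\int|\nabla f|^2$.

Strong unique continuation for bounded time-dependent potentials goes back to C.-C.~Poon \cite{P}. L.~Escauriaza \cite{E} reached potentials that are small in the scale-invariant space $L^\infty_tL^{d/2}_x$; see also \cite{EV,KT3}. E.~Jeong, S.~Lee and J.~Ryu \cite{JLR1} replaced $L^{d/2}$ by $L^{d/2,\infty}$. For the stationary inequality in $\mathbb R^3$ much more is known. There E.T.~Sawyer \cite{S} treated the Kato class, and D.~Kinzebulatov and L.~Shartser \cite{KS} treated all potentials with a small local form bound. To our knowledge, the corresponding problem for the heat operator has remained open, even for the Kato class.

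We solve it for the class
$$
\mathcal F_{\beta,\loc}:=\Bigl\{V:\ \text{every point of }\Omega\text{ lies in an open ball }B\text{ with }\operatorname*{ess\,sup}_{t\in I}\bigl[\mathbf 1_B|V(\cdot,t)|\bigr]\leq\beta\Bigr\},
$$
where $\beta>0$ is a small absolute constant. No regularity in $t$ is required.

In \cite{S,KS} the kernel of the weighted inverse of $\Delta$ is dominated pointwise by the Newton kernel. For the heat operator the relevant kernel is built from $H$, and it is larger than the Newton kernel near the caustics of the classical oscillator. We use domination away from the caustics only. On the caustics the initial and final velocities of a trajectory are orthogonal, so the operator $\nabla_x\cdot\nabla_y$ removes the leading singularity of the kernel. The terms that cannot be written through $\nabla_x\cdot\nabla_y$ contain an angular derivative, and a Morawetz identity controls them. As a result, the norm $M$ that we want to bound satisfies $M\leq CM^{3/4}$.

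The reduction to $H$ is taken from \cite{E,EV}. The dyadic analysis of Mehler's formula is close to \cite{JLR1,JLR2}, the decomposition into layers near the turning sphere appears in \cite{KT2}, and our multiplier identity is of the type used in \cite{PV}.

\section{Main Results}

\begin{theorem}
\label{thm1}
There is an absolute constant $\beta>0$ such that (\ref{ineq}) has the SUC and WUC properties in $Y$ for every $V\in\mathcal F_{\beta,\loc}$.
\end{theorem}

A solution on the whole space must also vanish at earlier times.

\begin{theorem}
\label{thm2}
There is an absolute constant $\beta>0$ with the following property. Let $\Omega=\mathbb R^3$ and $|V|\leq V_1+C_0$, where $V_1\geq0$, $[V_1(\cdot,t)]\leq\beta$ for a.e. $t$, and $C_0$ is a constant. Let $u\in Y$ satisfy (\ref{ineq}), with $e^{-a|x|^2}(|u|+|\nabla u|)\in L^2(\mathbb R^3\times I)$ for some $a>0$. If $u$ vanishes to infinite order at a point $(x_0,0)$, or $u(\cdot,0)$ vanishes on a nonempty open set, then $u\equiv0$ in $\mathbb R^3\times I$.
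\end{theorem}

Both theorems follow from a Carleman estimate, which we state in self-similar variables.

\begin{theorem}
\label{thm3}
There are absolute constants $C$, $\mu_0$ such that the following holds for every even integer $\mu\geq\mu_0$. Let $W\geq0$ be measurable on $\mathbb R^3\times\mathbb R$, with $[W(\cdot,t)]\leq1$ for a.e. $t$. If $U,f\in L^2(\mathbb R^4)$ and $(\partial_t+H-\mu)U=(1+W)^{\frac12}f$, then
$$
\|(1+W)^{\frac12}U\|_2\leq C\|f\|_2.
$$
Moreover, $\|W^{\frac12}\Pi_\lambda\|_{2\to2}^2\leq C[W]$ for all $\lambda$ and all $W\geq0$ on $\mathbb R^3$.
\end{theorem}

In Section \ref{proofs} we derive these theorems from Proposition \ref{prop}, which is proved in Section \ref{propsect}.

\section{Historical context}

1) The results of \cite{E} and \cite{JLR1} concern potentials that are small in $L^\infty_tL^{3/2}_x$ and $L^\infty_tL^{3/2,\infty}_x$, respectively (we specialize to $d=3$). The Sobolev inequality in Lorentz spaces gives $[W]\leq C\|W\|_{3/2,\infty}$, so our class contains these potentials.

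The inclusion is strict. Suppose that
\begin{equation}
\label{form}
\int|V(\cdot,t)||f|^2\leq\beta'\|\nabla f\|_2^2+C'\|f\|_2^2,\qquad f\in C_0^\infty(\Omega),
\end{equation}
for a.e. $t$. Cutting off to small balls and using Hardy's inequality, we get $V\in\mathcal F_{C\beta',\loc}$ with an absolute $C$. Now let $\ell$ be any bounded measurable function, and
\begin{equation}
\label{example}
V(x,t):=\frac{\mathbf 1_{\{\delta<1/2\}}}{\delta\log^2\delta},\qquad\delta:=|x_1-\ell(t)|.
\end{equation}
This is a translate of a fixed integrable function of $x_1$. Hence it satisfies (\ref{form}) on $\mathbb R^3$ for every $\beta'>0$, while $V(\cdot,t)\notin L^p_{\loc}(\mathbb R^3)$ for all $p>1$.

Some smallness condition is needed already for stationary solutions and $V\in L^{3/2,\infty}$, see \cite{KT1}.

\vspace*{2mm}

2) The stationary results \cite{S} and \cite{CS} concern the Kato class and the Fefferman--Phong classes. By Schur's test and by \cite{F}, respectively,
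$$
[W]\leq\|(-\Delta)^{-1}W\|_\infty,\qquad[W]\leq C_p\sup_{x,\rho}\rho^{2-\frac3p}\|\mathbf 1_{B(x,\rho)}W\|_p\quad(p>1).
$$
Thus Theorem \ref{thm1} gives the parabolic counterparts of both results in $\mathbb R^3$. For time-independent $V$ our hypothesis is that of \cite{KS} with $d=3$, up to the value of $\beta$.

\vspace*{2mm}

3) The proof in \cite{E} rests on the uniform bound $\|\Pi_\lambda\|_{2\to2d/(d-2)}\leq C$; see \cite{KT2} for this bound and its history. For $d=3$ it is equivalent to $\|W^{\frac12}\Pi_\lambda\|^2_{2\to2}\leq C\|W\|_{3/2}$. Theorem \ref{thm3} replaces $\|W\|_{3/2}$ by $[W]$.

\vspace*{2mm}

4) The papers \cite{EV,KT3,JLR1} also treat potentials that are unbounded in time, and \cite{KT3} allows variable coefficients and gradient terms. We do not obtain these extensions, and we make no claim for $d\geq4$.

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
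\label{proofs}

For functions on $\mathbb R^3\times\mathbb R$ we use the bilinear pairing $(F,G):=\int FG\,dx\,dt$ and the norm
$$
\en{F}^2:=\int_{\mathbb R}\iint\frac{|F(x,t)||F(y,t)|}{|x-y|}\,dx\,dy\,dt.
$$
For a bounded operator $B$ on $L^2(\mathbb R^4)$ put
$$
\|B\|_*:=\sup\bigl\{|(F,BG)|:\ F,G\in L^2,\ \en F\leq1,\ \en G\leq1\bigr\}.
$$

\begin{proposition}
\label{prop}
For all sufficiently large even $\mu$ and all $G\in L^2$,
$$
\|(\partial_t+H-\mu)^{-1}\|_*\leq C,\qquad\|(\partial_t+H-\mu)^{-1}G\|_2\leq C\en G,
$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $\mu$ is even, $\partial_t+H-\mu$ is injective on $L^2$, and its inverse has norm at most $1$. By time reversal, Proposition \ref{prop} also holds for the transpose of the inverse. Further, $\en{W^{\frac12}g}^2\leq4\pi\|g\|_2^2$ for every $g$.

Write $(1+W)^{\frac12}f=f_1+W^{\frac12}f_2$ with $|f_1|,|f_2|\leq|f|$. Let $W_n:=\min(W,n)$, and let $U_n\in L^2$ be the solution with right-hand side $f_1+W_n^{\frac12}f_2$. The bounds just listed give $U_n\to U$ in $L^2$, and, by duality,
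$$
\|U_n\|_2+\|W_m^{\frac12}U_n\|_2\leq C\|f\|_2.
$$
Let $n\to\infty$ and then $m\to\infty$.

For the last assertion, apply the second bound of Proposition \ref{prop} to $G=g(x)h(t)$, with $\hat h$ supported in $[-1,1]$. This gives $\|\Pi_{\mu+1}g\|_2^2\leq C\iint|g(x)||g(y)||x-y|^{-1}$, and we conclude by duality. The finitely many remaining $\lambda$ are covered by $\|\nabla\Pi_\lambda\|^2_{2\to2}\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ vanish to infinite order at $(x_0,0)$, with $x_0=0$. Choose $\rho<1/2$ so that $B:=B(0,2\rho)$ has closure in $\Omega$ and $[\mathbf 1_B|V(\cdot,t)|]\leq\beta$ for a.e. $t$. The same $\rho$ can be used for all $x_0$ in a compact subset of $\Omega$. Since $\beta<1$, the usual energy estimate gives
$$
\int_{Q(0,r)}|\nabla u|^2\leq Cr^{-2}\int_{Q(0,2r)}|u|^2,\qquad r<\rho.
$$
So $\nabla u$ also vanishes to infinite order.

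Let $\zeta$ be a smooth cut-off, equal to $1$ on $Q(0,\rho)$ and to $0$ on $\{t<0\}\setminus Q(0,2\rho)$. Put $Z:=(\partial_t\zeta-\Delta\zeta)u-2\nabla\zeta\cdot\nabla u\in L^2$. Introduce the variables $t=-e^{-4\tau}$, $x=2|t|^{\frac12}y$, and set
$$
U(y,\tau):=|t|^{-\frac{\mu-3}4}e^{-\frac{|y|^2}2}(\zeta u)(x,t),\qquad W(y,\tau):=4\beta^{-1}|t|\,(\mathbf 1_{Q(0,2\rho)}|V|)(x,t).
$$
Then $[W(\cdot,\tau)]\leq1$ by scaling, and
$$
(\partial_\tau+H-\mu)U=4|t|^{1-\frac{\mu-3}4}e^{-\frac{|y|^2}2}(\partial_t-\Delta)(\zeta u).
$$
The infinite order of vanishing gives $U,\nabla U\in L^2$, and hence $W^{\frac12}U\in L^2$. The part of the right-hand side that does not come from $Z$ is at most $\beta W|U|$ in modulus. For small $\beta$ it can be absorbed in the estimate of Theorem \ref{thm3}. Since $dy\,d\tau=c|t|^{-5/2}dx\,dt$, we obtain, for all large integers $m=\mu/2+1$,
\begin{equation}
\label{carl}
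\int|t|^{-m}e^{-\frac{|x|^2}{4|t|}}|\zeta u|^2\,dx\,dt\leq C\int|t|^{-m}e^{-\frac{|x|^2}{4|t|}}|Z|^2\,dx\,dt.
\end{equation}
On $\supp Z$ we have $|x|\geq\rho$ or $|t|\geq\rho^2$, so the weight there is at most $(4/\rho^2)^mm!$. Multiplying (\ref{carl}) by $(\rho^2/8)^m/m!$ and summing over large $m$, we get
\begin{equation}
\label{decay}
\int_{Q(0,\rho/2)}e^{\frac{\rho^2}{16|t|}}|u|^2\leq C_\rho\int_{Q(0,2\rho)}\bigl(|u|^2+|\nabla u|^2\bigr).
\end{equation}
Therefore $u(\cdot,0)=0$ in $B(0,\rho/2)$, and $u$ vanishes to infinite order at $(x,0)$ for every $x$ in this ball. As $\Omega$ is connected, SUC follows.

Suppose now that $u(\cdot,0)=0$ near $x_0$. Near $x_0$, extend $u$ and $V$ by zero to $t>0$. The extension still satisfies (\ref{ineq}), and it vanishes near $(x_0,t_0)$ for each $t_0>0$. Apply (\ref{decay}) with vertex $(x_0,t_0)$ and let $t_0\downarrow0$. By Fatou's lemma $u$ vanishes to infinite order at $(x_0,0)$, so WUC follows from SUC.
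\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $V\in\mathcal F_{2\beta,\loc}$. By the last paragraph of the preceding proof we may assume that $u$ vanishes to infinite order at $(0,0)$. Repeat the derivation of (\ref{carl}) with $\zeta=\zeta(t)$ equal to $1$ for $|t|\leq\delta$ and to $0$ for $|t|\geq2\delta$, and with $W$ built from $V_1$. If $\delta$ is small in terms of $a$ and $C_0$, then $U,\nabla U\in L^2$, and the additional term $8\delta C_0|U|$ is absorbed as well. The right-hand side of (\ref{carl}) is $O(\delta^{-m})$. Letting $m\to\infty$, we find $u=0$ for $|t|<\delta$. Iteration in time completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop}}
\label{propsect}

\subsection{Notation and three lemmas}
Constants implied by $\lesssim$ and $\approx$ do not depend on $\mu$. Put $\hat x:=x/|x|$ and
$$
k:=\mu^{\frac12},\quad q:=\mu-|x|^2,\quad s:=(|q|+k^{\frac23})^{\frac12},\quad A:=H-\mu=-\Delta-q,\quad\Lambda:=1+|D_t|.
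$$
We often use that $k\leq s^3$. Let $P_\tau(t):=\pi^{-1}\tau/(\tau^2+t^2)$ be the kernel of $e^{-\tau|D_t|}$.

Fix a real, even, positive definite function $\chi\in C_0^\infty(-c_0,c_0)$ with $\chi(0)=1$. The small absolute constant $c_0$ is chosen in the proof of Lemma \ref{kernel}. For $0<\theta\leq1$ define
$$
R_\theta:=(\theta^{-1}+|D_t|+iA)^{-1},\qquad\tilde R_\theta:=\int_0^\infty\chi(\tau/\theta)\,e^{-\tau(\theta^{-1}+|D_t|+iA)}\,d\tau.
$$
Both operators are symmetric for the pairing $(\cdot,\cdot)$. We omit the index when $\theta=1$.

Let $\varepsilon\geq\theta^{-1}$ and $a$ be the spectral variables of the commuting operators $\theta^{-1}+|D_t|$ and $A$. The symbols $r=(\varepsilon+ia)^{-1}$ and $\tilde r$ of $R_\theta$ and $\tilde R_\theta$ satisfy
\begin{equation}
\label{symb}
|r-\tilde r|\lesssim\Real r\lesssim\Real\tilde r,\qquad|r|^2\leq\theta\Real r.
\end{equation}
Indeed, $\Real r=\varepsilon|r|^2$, and two integrations by parts give $|r-\tilde r|\lesssim\theta^{-1}|r|^2$. Also, $\Real\tilde r$ is the average of $\Real(\varepsilon+i(a-\xi/\theta))^{-1}$ over $\xi$, with respect to the probability measure whose Fourier transform is $\chi$.

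Set $M:=1+\|\tilde R\|_*$. This number is finite for each $\mu$, because $\|H^{-\frac12}F\|_2\lesssim\en F$ and $H\tilde R$ is bounded on $L^2$. By (\ref{symb}) and the Cauchy--Schwarz inequality,
\begin{equation}
\label{basic}
\|R\|_*\lesssim M,\qquad\|RG\|_2\leq\|\Lambda^{\frac12}RG\|_2=\|(\Real R)^{\frac12}G\|_2\lesssim M^{\frac12}\en G.
\end{equation}
Our aim is to show that $M\lesssim1$. We need the following subsets of $\mathbb R^3$:
$$
E:=\{|x|\geq k/2,\ q\geq k^{\frac23}\},\qquad E':=\{|x|\geq0.9k,\ q\geq2k^{\frac23}\},
$$
and, for $k^{\frac23}/4\leq4^j\leq4k^2$, the layers $E_j:=\{4^{j-2}<q<4^{j+2}\}$. To $E_j$ we attach the number $\theta_j:=2^{j-1}/k$.

\begin{lemma}
\label{kernel}
There is a symmetric operator $\Phi$ with a smooth kernel $\Phi(x,y,t-t')$, supported in $\{|x|\approx|y|\approx k,\ \hat x\cdot\hat y\geq1/2\}$, such that
\begin{equation}
\label{k1}
\|\tilde R-\Phi\|_*+\|\Phi-\mathbf 1_{E'}\Phi\mathbf 1_{E'}\|_*+\|s^{-1}(\nabla_x\cdot\nabla_y\Phi)s^{-1}\|_*\lesssim1.
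\end{equation}
Moreover, for $F,G$ supported in $E_j\times\mathbb R$,
\begin{equation}
\label{k2}
|(F,R_{\theta_j}G)|\lesssim\en F\,\en G,\qquad\|R_{\theta_j}F\|_2\lesssim\theta_j^{\frac12}\en F.
\end{equation}
\end{lemma}

We call a smooth function $F$ \textit{regular} if it is supported in $E\times\mathbb R$ and there is $F^*\geq0$ such that
$$
\en{F^*}+\|s^{-1}F^*\|_2\leq1,\qquad|\partial_t^l\partial_x^\alpha F|\leq C_{l,\alpha}s^{2l+|\alpha|}F^*\quad\text{for all }l,\alpha.
$$
Each estimate for regular functions below depends linearly on the largest of finitely many $C_{l,\alpha}$. Regularity is preserved by complex conjugation, by $s^{-1}\partial_{x_i}$, and by multiplication by any $m(x)$ with $|\partial^\alpha m|\lesssim_\alpha s^{|\alpha|}$ on $E$. Examples of such $m$ are $x/k$, $k/|x|$, $1/s$, $k/s^3$, $s^2/q$ and smooth functions of $\hat x$. For regular $F$,
\begin{equation}
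\label{half}
\|\Lambda^{\frac12}s^{-2}F\|_2^2\leq\|s^{-2}F\|_2^2+\|s^{-1}F\|_2\|s^{-3}\partial_tF\|_2\lesssim1.
\end{equation}
We call a regular $F$ \textit{negligible} if $|(F,RG)|\lesssim M^{\frac12}$ for all regular $G$.

\begin{lemma}
\label{negl}
Let $F$ be regular, and let $L=x_m\partial_i-x_i\partial_m$. Then the functions $F/s$, $A(F/q)$ and $L(F/(ks))$ are negligible.
\end{lemma}

\begin{lemma}
\label{smooth}
Let $F\in L^2$ be supported in $E'\times\mathbb R$, with $\en F\leq1$, and let $n\geq1$. Then
$$
F=F^\sharp+F^\flat+(\Lambda+iA)w,
$$
where all three terms are in $L^2$, and $F^\sharp$ is regular with constants depending on $n$. Uniformly in $n$,
$$
\en{F^\sharp}\lesssim1,\qquad\en{F^\flat}\lesssim n^{-1},\qquad\|w\|_2\lesssim1,\qquad|(w,G)|\lesssim\en G\ \text{ for all }G.
$$
\end{lemma}

The lemmas are proved in the next three subsections.

\begin{proof}[Proof of Proposition \ref{prop}]
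1) \textit{If $F$ is negligible and $G$ is regular, then $|(F,\Phi G)|\lesssim M^{\frac34}$.} We have $\|(\Real R)^{\frac12}F\|_2^2=\Real(F,R\bar F)\lesssim M^{\frac12}$. So (\ref{symb}) and (\ref{basic}) give $|(F,(R-\tilde R)G)|\lesssim M^{\frac14}M^{\frac12}$. The claim now follows from (\ref{k1}).

\vspace*{1mm}

2) \textit{If $F$ and $G$ are regular, then $|(F,\Phi G)|\lesssim M^{\frac34}$.} Put $f:=F/q$ and $F_1:=-\hat x\cdot\nabla f$, and define $G_1$ in the same way. Then $sF_1$ and $sG_1$ are regular, and
$$
\hat x_iF-\partial_iF_1=-A(\hat x_if)+\sum_m(x_m\partial_i-x_i\partial_m)\bigl(|x|^{-1}\partial_mf\bigr)+F_2.
$$
Here $F_2$ collects the terms in which a derivative falls on $\hat x$, so that $sF_2$ is regular. By Lemma \ref{negl}, $\hat x_iF-\partial_iF_1$ is negligible, and so is $\hat x_iG-\partial_iG_1$. Step 1, integration by parts and (\ref{k1}) yield
\begin{equation}
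\label{dot}
\sum_i(\hat x_iF,\Phi\,\hat x_iG)=\bigl(F_1,(\nabla_x\cdot\nabla_y\Phi)G_1\bigr)+O(M^{\frac34})=O(M^{\frac34}).
\end{equation}
The form on the left has kernel $(\hat x\cdot\hat y)\Phi$. Extend $1/(\hat x\cdot\hat y)$ from the set $\{\hat x\cdot\hat y\geq1/2\}$ to a smooth $2\pi$-periodic function on $\mathbb R^6$. On $\supp\Phi$ we then have
$$
(\hat x\cdot\hat y)^{-1}=\sum_{\nu,\nu'\in\mathbb Z^3}c_{\nu\nu'}e^{i\nu\cdot\hat x}e^{i\nu'\cdot\hat y}
$$
with rapidly decreasing coefficients. Apply (\ref{dot}) to $e^{i\nu\cdot\hat x}F$ and $e^{i\nu'\cdot\hat x}G$, whose regularity constants grow polynomially, and sum.

\vspace*{1mm}

3) \textit{Proof of $M\lesssim1$.} By (\ref{k1}), $M\leq C+\|\mathbf 1_{E'}\tilde R\mathbf 1_{E'}\|_*$. Let $F$ and $G$ both satisfy the assumptions of Lemma \ref{smooth}. For $\theta=1$, integration by parts gives $|(\varepsilon+ia)\tilde r-1|\lesssim|r|$. By (\ref{basic}), therefore,
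$$
|((\Lambda+iA)w,\tilde RG)|\lesssim|(w,G)|+\|w\|_2\|RG\|_2\lesssim M^{\frac12}\en G.
$$
We decompose first $F$ and then $G$, and use (\ref{k1}) and Step 2:
$$
|(F,\tilde RG)|\leq|(F^\sharp,\tilde RG^\sharp)|+Cn^{-1}M+CM^{\frac12}\leq C_nM^{\frac34}+Cn^{-1}M.
$$
Fix $n\geq2C$ and take the supremum over $F$ and $G$. Since $M$ is finite, we get $M\lesssim M^{\frac34}$, that is, $M\lesssim1$.

\vspace*{1mm}

4) Since $\mu$ is even, $|a|\geq1$ on the spectrum of $A$. Thus, for real $\xi$ and $\varepsilon=1+|\xi|$,
$$
|a+i\xi|^{-1}\lesssim|r|,\qquad\bigl|(a+i\xi)^{-1}-ir\bigr|=\frac{|\varepsilon+\xi|}{|a+i\xi||a-i\varepsilon|}\lesssim\Real r.
$$
Both assertions of the proposition now follow from (\ref{basic}).
\end{proof}

\subsection{Proof of Lemma \ref{kernel}}
For dyadic $d>0$ put
$$
a_d(F)^2:=d^{-1}\sum_Q\Bigl\|\int_Q|F(x,\cdot)|\,dx\Bigr\|^2_{L^2(\mathbb R)},
$$
where $Q$ runs over the dyadic cubes of side $d$. Expanding the squares, we see that
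\begin{equation}
\label{scales}
\sum_da_d(F)^2\lesssim\en F^2.
\end{equation}

\begin{lemma}
\label{newton}
Let the kernel of $B$ be bounded by $|x-y|^{-1}g(t-t')$, where $g\geq0$ is even, nonincreasing on $(0,\infty)$, and $\int g\lesssim1$. Here $g$ may depend on the dyadic size of $|x-y|$ and on one of the two points $x$, $y$. Then $|(F,BG)|\lesssim\en F\,\en G$.
\end{lemma}

\begin{proof}
Suppose that $g$ depends on $x$. Convolution with $g$ is dominated by the Hardy--Littlewood maximal operator $\mathfrak M$ in $t$. So the region $d\leq|x-y|<2d$ contributes at most
$$
\frac Cd\sum_Q\int_{\mathbb R}\Bigl(\int_Q|F|\,dx\Bigr)\,\mathfrak M\Bigl(\int_{5Q}|G|\,dy\Bigr)dt\lesssim a_d(F)a_d(G).
$$
Sum over $d$, using (\ref{scales}).
\end{proof}

We shall use van der Corput's lemma \cite[Ch.~VIII]{St} in the following form. If $\varphi$ is real and $|\varphi^{(l)}|\geq\lambda$ on an interval, with $\varphi'$ monotone when $l=1$, then $|\int he^{i\varphi}|\leq C_l\lambda^{-1/l}(\sup|h|+\int|h'|)$ over that interval.

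\vspace*{1mm}

1) \textit{Mehler's formula.} Put $\ell_\pm:=|x\pm y|^2/4$ and $p:=(q(x)+q(y))/2=\mu-\ell_--\ell_+$. For $0<\tau<\pi/2$ the kernel of $e^{-i\tau A}$ is $(2\pi i\sin2\tau)^{-\frac32}e^{i\varphi}$, where
$$
\varphi=\mu\tau+\ell_-\cot\tau-\ell_+\tan\tau.
$$
With primes denoting $\tau$-derivatives, direct computation gives
\begin{gather}
\label{d1}
\varphi'=p-\ell_-\cot^2\tau-\ell_+\tan^2\tau=q(x)-|\nabla_x\varphi|^2,\qquad\nabla_x\varphi=\frac{x\cos2\tau-y}{\sin2\tau},\\
\label{d2}
\tfrac14\varphi''\sin2\tau=\ell_-\cot^2\tau-\ell_+\tan^2\tau=-\nabla_x\varphi\cdot\nabla_y\varphi.
\end{gather}
Also, $-\varphi'''\approx\ell_-\tau^{-4}+\ell_+$ for $\tau\leq1/4$. In particular $\varphi''$ is monotone, and $\varphi'$ has at most two intervals of monotonicity.

A smooth dyadic partition of unity in $\tau$ gives $\tilde R_\theta=\sum_TK_T$, summed over dyadic $T\leq2c_0\theta$, where
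$$
K_T(x,y,t)=P_T(t)\,T^{-\frac32}\int_{T/2}^{2T}h(\tau)e^{i\varphi}\,d\tau,\qquad|h|+T|h'|\lesssim1.
$$
The amplitude $h$ depends on $T$, $\theta$ and $t$, but not on $x$ or $y$.

\vspace*{1mm}

2) \textit{Away from the caustics.} Put $d:=|x-y|$, $\sigma:=\max(|q(x)|,|q(y)|)^{\frac12}$ and $N:=\ell_-T^{-2}+\ell_+T^2$. On $[T/2,2T]$ we have $N/8\leq p-\varphi'\leq8N$.

If $p\notin[N/16,16N]$, then $|\varphi'|\gtrsim N\gtrsim d^2T^{-2}$. Together with the trivial bound, this gives
$$
|K_T|\lesssim P_T\,d^{-1}\min(dT^{-\frac12},T^{\frac12}d^{-1}).
$$

Let $p\in[N/16,16N]$. Since $|q(x)-q(y)|\leq4(\ell_-\ell_+)^{\frac12}\leq2N$, we have $\sigma^2\approx N$. If $N\approx\ell_-T^{-2}$, then $T\approx d/\sigma$. If $N\approx\ell_+T^2$, then $\mu=p+\ell_-+\ell_+\approx\ell_+$, so $T\approx\sigma/k$. There are now two cases. If one of the two terms of $N$ exceeds a large constant times the other, then $|\varphi''|\approx N/T$ by (\ref{d2}), and
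$$
|K_T|\lesssim P_TT^{-1}N^{-\frac12}\lesssim P_T\,d^{-1}.
$$
Otherwise
\begin{equation}
\label{zone}
d\approx kT^2,\qquad\sigma\approx kT.
\end{equation}
In this case, if $T<k^{-\frac23}$, the trivial bound $P_TT^{-\frac12}$ is again $\lesssim P_Td^{-1}$.

Set $\psi_T:=0$ for $T<k^{-\frac23}$, and otherwise
$$
\psi_T(x,y):=\psi\Bigl(\frac{d}{kT^2}\Bigr)\psi\Bigl(\frac{q(x)^2+q(y)^2}{(kT)^4}\Bigr).
$$
Here $\psi\in C_0^\infty(0,\infty)$ is independent of $c_0$ and is chosen so that $\psi_T=1$ in the region (\ref{zone}). Let $\Phi_\theta:=\sum_T\psi_TK_T$ and $\Phi:=\Phi_1$. We have shown that the kernel of $\tilde R_\theta-\Phi_\theta$ is bounded by
$$
\frac Cd\sum_TP_T\Bigl(\min(dT^{-\frac12},T^{\frac12}d^{-1})+\mathbf 1_{\{T\approx d/\sigma\}}+\mathbf 1_{\{T\approx\sigma/k\}}\Bigr).
$$
Since $\sigma$ equals $|q(x)|^{\frac12}$ or $|q(y)|^{\frac12}$, Lemma \ref{newton} gives $\|\tilde R_\theta-\Phi_\theta\|_*\lesssim1$.

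Relations (\ref{zone}) hold on $\supp\psi_T$, with constants independent of $c_0$. We fix $c_0$ so small that $|x|,|y|\in[0.9k,1.1k]$ and $\hat x\cdot\hat y\geq1/2$ on this support, and that $\Phi_{\theta_j}$ vanishes on $E_j\times E_j$. The latter is possible because there $\sigma\approx2^j$, while $kT\leq c_02^j$. Thus $\|\mathbf 1_{E_j}\tilde R_{\theta_j}\mathbf 1_{E_j}\|_*\lesssim1$, and (\ref{k2}) follows from (\ref{symb}).

\vspace*{1mm}

3) \textit{Pointwise bounds near the caustics.} On $\supp\psi_T$ put
$$
s_0:=\min(s(x),s(y)),\qquad\eta:=\frac{k|\hat x-\hat y|}T,\qquad J:=(ks_0)^{-\frac12}\Bigl(1+\frac\eta{s_0}\Bigr)^{-1}.
$$
We claim that the kernels of the last two operators in (\ref{k1}) are bounded by
\begin{equation}
\label{major}
C\sum_TP_T\,T^{-\frac32}J\,\mathbf 1_{\supp\psi_T}.
\end{equation}
On $\supp\psi_T$ we have $\max(s(x),s(y))\approx kT$, $|\varphi'''|\approx k^2$ and $|\nabla_x\varphi|+|\nabla_y\varphi|\lesssim kT$. Also $|\nabla_x\varphi|\geq|\hat x\times y|/\sin2\tau\gtrsim\eta$, and similarly for $\nabla_y\varphi$. Hence (\ref{d1}), its analogue for $y$, and (\ref{d2}) give
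\begin{equation}
\label{d3}
\varphi'\leq\min(q(x),q(y))-c\eta^2,\qquad|\varphi''|\lesssim k(s_0^2+|\varphi'|)^{\frac12}.
\end{equation}
Use van der Corput's lemma with $l=1$ if $\eta\gg s_0$, and with $l=3$ otherwise. For every amplitude $h$ as in Step 1 we get
\begin{equation}
\label{o1}
\Bigl|\int he^{i\varphi}d\tau\Bigr|\lesssim k^{-\frac23}(1+\eta/s_0)^{-1}.
\end{equation}

Suppose that one of the two points, say $x$, is not in $E'$. Then $q(x)<2k^{\frac23}$. If $|q(x)|\leq2k^{\frac23}$, then $s_0\approx k^{\frac13}$, and the right-hand side of (\ref{o1}) is $\approx J$. Otherwise $|\varphi'|\gtrsim s_0^2+\eta^2\gtrsim J^{-1}$, and the integral is again $O(J)$. This proves the claim for $\Phi-\mathbf 1_{E'}\Phi\mathbf 1_{E'}$.

Next we show that
\begin{equation}
\label{o2}
\Bigl|\int h\varphi''e^{i\varphi}d\tau\Bigr|\lesssim ks_0J.
\end{equation}
The set where $|\varphi'|\leq(ks_0)^{\frac12}$ contributes $O((ks_0)^{\frac12})$, as one sees by integrating $|\varphi''|$. The set where $\lambda\leq|\varphi'|<2\lambda$ consists of at most four intervals on which $\varphi'$ and $\varphi''$ are monotone. By (\ref{d3}) it contributes $O(k(s_0+\lambda^{\frac12})/\lambda)$. The sum over dyadic $\lambda\geq(ks_0)^{\frac12}$ is $O((ks_0)^{\frac12})$, since $k\leq s_0^3$. If $\eta\gg s_0$, then $|\varphi'|\gtrsim\eta^2$ throughout, and the sum is $\lesssim k/\eta\leq(ks_0)^{\frac12}s_0/\eta$. This gives (\ref{o2}).

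Each derivative of $\psi_T$ costs a factor $(kT^2)^{-1}$, and $k^2T^3\geq1$. Also $\sum_i\partial_{x_i}\partial_{y_i}\varphi=-3/\sin2\tau$. So (\ref{d2}) yields
$$
\nabla_x\cdot\nabla_y(\psi_Te^{i\varphi})=\bigl(\tfrac14\psi_T\varphi''\sin2\tau+T^{-1}h_1\bigr)e^{i\varphi},\qquad|h_1|+T|h_1'|\lesssim1.
$$
Integrate against $h$ and divide by $s(x)s(y)\approx s_0kT$. The first term is $O(J)$ by (\ref{o2}). The second is $O(J)$ by (\ref{o1}), because
$$
k^{-\frac53}s_0^{-1}T^{-2}\leq k^{-\frac13}s_0^{-1}\leq(ks_0)^{-\frac12}.
$$
The claim is proved.

\vspace*{1mm}

4) \textit{Boundedness of (\ref{major}).} By symmetry we may assume $s(x)\leq s(y)$. For dyadic $S$ and $\lambda\geq1$ consider the part where $s(x)\approx S$ and $1+\eta/s_0\approx\lambda$. Let $F_S$ and $G_T$ be the restrictions of $|F|$ to $\{s\approx S\}$ and of $|G|$ to $\{s\approx kT\}$. Let $\rho$ be dyadic with $\rho\approx\lambda ST$. On the part considered,
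$$
k|\hat x-\hat y|\lesssim\rho\lesssim kT^2,\qquad\bigl||x|-k\bigr|\lesssim S^2/k\lesssim\rho,\qquad\bigl||y|-k\bigr|\lesssim kT^2.
$$
Cover the unit sphere by boundedly overlapping caps of radius $\rho/k$. When $\hat x$ lies in a given cap, $x$ lies in $O(1)$ cubes of side $\rho$, and $y$ lies in $O(kT^2/\rho)$ such cubes. Each cube occurs for $O(1)$ caps. Convolution with $P_T$ is a contraction on $L^2(\mathbb R)$. By the Cauchy--Schwarz inequality, this part therefore contributes at most
$$
CT^{-\frac32}(kS)^{-\frac12}\lambda^{-1}\cdot\rho^{\frac12}a_\rho(F_S)\cdot(kT^2)^{\frac12}a_\rho(G_T)\approx\lambda^{-\frac12}a_\rho(F_S)\,a_\rho(G_T).
$$
Fix $\lambda$. For fixed $S$ each value of $\rho$ arises from $O(1)$ values of $T$, and for fixed $T$ from $O(1)$ values of $S$. So (\ref{scales}) gives
$$
\sum_{S,T}a_\rho(F_S)^2\lesssim\sum_S\en{F_S}^2\lesssim\en F^2,\qquad\sum_{S,T}a_\rho(G_T)^2\lesssim\sum_T\en{G_T}^2\lesssim\en G^2.
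$$
It remains to apply the Cauchy--Schwarz inequality in $(S,T)$ and to sum over $\lambda$. \qed

\subsection{Proof of Lemma \ref{negl}}
The three functions are regular. Let $G$ be regular and $v:=RG$. Then $G$ and $v$ lie in the domains of all products of powers of $H$ and $\Lambda$, which justifies the integrations by parts below. We write $\langle f,g\rangle:=(f,\bar g)$. By (\ref{basic}),
\begin{equation}
\label{v}
Av=-iG+i\Lambda v,\qquad\|v\|_2^2\leq\|\Lambda^{\frac12}v\|_2^2\lesssim M.
\end{equation}
Since $\|F/s\|_2\lesssim1$, the function $F/s$ is negligible. Next, by (\ref{half}) and (\ref{v}),
$$
|(A(F/q),v)|\lesssim\|F/s\|_2\|G/s\|_2+\|\Lambda^{\frac12}(F/q)\|_2\|\Lambda^{\frac12}v\|_2\lesssim M^{\frac12}.
$$

It remains to treat $L(F/(ks))$. We shall use the following fact. If $(\Lambda+iA)f=g$ and $\omega=\omega(x)$ is real and Lipschitz, then $\langle\Lambda f,\omega^2f\rangle$ is real. Taking the imaginary part of $\langle g,\omega^2f\rangle$, we obtain
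\begin{equation}
\label{cacc}
\|\omega\nabla f\|_2^2\lesssim\int(|\nabla\omega|^2+q_+\omega^2)|f|^2+|\langle g,\omega^2f\rangle|.
\end{equation}

1) \textit{A Morawetz estimate.} We claim that
\begin{equation}
\label{mor}
\int_{\{q>0\}}\frac{|x\times\nabla v|^2}{ks^3}\,dx\,dt\lesssim M.
\end{equation}
Let $b_0$ be a smooth, positive, nonincreasing function on $\mathbb R$, equal to $(1+z)^{-\frac12}$ for $z\geq0$ and constant for $z\leq-1$. With a large constant $C_1$, put
$$
\kappa:=C_1k^{\frac23},\qquad b:=k^{-1}\kappa^{-\frac12}b_0(q/\kappa),\qquad\dot b:=db/dq\leq0,\qquad b_1:=b+2|x|^2\dot b.
$$
For a real vector field $X$ and a real function $\gamma$ one has the standard identities
\begin{gather*}
\Real\langle Av,2X\cdot\nabla v+v\operatorname{div}X\rangle=\int2\Real\sum_{i,m}\partial_iX_m\,\partial_iv\,\partial_m\bar v+\bigl(X\cdot\nabla q-\tfrac12\Delta\operatorname{div}X\bigr)|v|^2,\\
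\Real\langle Av,\gamma v\rangle=\int\gamma|\nabla v|^2-\bigl(\gamma q+\tfrac12\Delta\gamma\bigr)|v|^2.
\end{gather*}
Adding them with $X=-bx$ and $\gamma=2b-4|x|^2\dot b$, we obtain
\begin{equation}
\label{ident}
-\Real\langle Av,2bx\cdot\nabla v+b_1v\rangle=\int4|\dot b||x\times\nabla v|^2+\bigl(2|x|^2(b+2q\dot b)-2qb+\tfrac12\Delta b_1\bigr)|v|^2.
\end{equation}
The coefficient of $|v|^2$ is positive where $q\leq-\kappa$. Where $q\geq-\kappa$ we have, for large $k$ and with constants independent of $C_1$,
$$
b+2q\dot b\gtrsim\frac{\kappa}{k(\kappa+|q|)^{3/2}},\qquad|\Delta b_1|\lesssim\frac{k|x|^2}{(\kappa+|q|)^{7/2}}+1,\qquad qb\leq1.
$$
Since $\kappa(\kappa+|q|)^2\geq C_1^3k^2$, we can fix $C_1$ so that the coefficient is bounded below by an absolute constant. Also $|\dot b|\approx k^{-1}s^{-3}$ where $q>0$. By (\ref{v}), it suffices to bound the left-hand side of (\ref{ident}) by $CM$.

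Substitute $Av=-iG+i\Lambda v$. After an integration by parts, the term with $G$ is the pairing of $v$ with a regular function. It is $O(M)$ by (\ref{basic}). Further, $\Real\langle i\Lambda v,b_1v\rangle=0$, and
$$
|\langle\Lambda v,bx\cdot\nabla v\rangle|\leq\|\Lambda^{\frac12}v\|_2\|\omega\nabla\Lambda^{\frac12}v\|_2,\qquad\omega:=b\,(k^2+|x|^2)^{\frac12}.
$$
Here $|\nabla\omega|^2+q_+\omega^2\lesssim1$, and $\omega\lesssim s^{-1}$ on $E$. Apply (\ref{cacc}) to $f=\Lambda^{\frac12}v$, and use (\ref{half}) and (\ref{v}). This gives $\|\omega\nabla\Lambda^{\frac12}v\|_2^2\lesssim M$, and (\ref{mor}) follows.

\vspace*{1mm}

2) \textit{Localization to layers.} Choose a smooth partition of unity $\chi_j=\chi_*(4^{-j}q)$ on $E$, with $\supp\chi_*\subset(1/4,4)$. Choose cut-offs $\zeta_j=\zeta_*(4^{-j}q)$, with $\zeta_*=1$ on $[1/4,4]$ and $\supp\zeta_*\subset(1/8,8)$. Put
$$
v_j:=\frac{Lv}{k2^j},\qquad G_j:=\frac{\zeta_jLG}{k2^j},\qquad F_j:=\frac{2^j\chi_jF}s.
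$$
Then $|G_j|\lesssim\mathbf 1_{E_j}G^*$ and $|F_j|\lesssim\mathbf 1_{E_j}F^*$. Since the layers have bounded overlap, $\sum_j(\en{F_j}^2+\en{G_j}^2)\lesssim1$. As $L$ commutes with $A$ and $\Lambda$,
$$
\zeta_jv_j=R_{\theta_j}(G_j+g_j),\qquad g_j:=(\theta_j^{-1}-1)\zeta_jv_j-2i\nabla\zeta_j\cdot\nabla v_j-iv_j\Delta\zeta_j.
$$
From $k\lesssim8^j$ we get $|\nabla\zeta_j|\lesssim2^{-j}\theta_j^{-1}\lesssim2^j$ and $|\Delta\zeta_j|\lesssim\theta_j^{-1}$. Inequality (\ref{cacc}), with a slightly larger cut-off, gives
$$
\|\mathbf 1_{\supp\zeta_j}\nabla v_j\|_2^2\lesssim4^j\|\mathbf 1_{E_j}v_j\|_2^2+4^{-j}\|\mathbf 1_{E_j}G^*\|_2^2.
$$
Hence, by (\ref{mor}),
$$
\sum_j\theta_j\|g_j\|_2^2\lesssim\sum_j\Bigl(\theta_j^{-1}\|\mathbf 1_{E_j}v_j\|_2^2+4^{-j}\|\mathbf 1_{E_j}G^*\|_2^2\Bigr)\lesssim M.
$$
Finally, (\ref{k2}) yields
$$
|(L(F/(ks)),v)|=\Bigl|\sum_j(F_j,\zeta_jv_j)\Bigr|\lesssim\sum_j\en{F_j}\bigl(\en{G_j}+\theta_j^{\frac12}\|g_j\|_2\bigr)\lesssim M^{\frac12},
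$$
as required. \qed

\subsection{Proof of Lemma \ref{smooth}}
Let $B:=\Lambda-i\Delta=\Lambda+iA+iq$ and $z:=e^{-i\pi/4}$. Let $\Gamma_\tau$ be the heat kernel on $\mathbb R^3$, and put $\Theta_\tau(x,t):=\Gamma_{4\tau}(x)P_\tau(t)$. Both $z$ and $iz$ have real part $2^{-\frac12}$. So $e^{-z\tau B}$ is the convolution with $\mathcal K_\tau:=e^{-z\tau}\Gamma_{iz\tau}(x)P_{z\tau}(t)$, and
\begin{equation}
\label{gauss}
(1+|x|^2/\tau)\,|\partial_t^l\partial_x^\alpha\mathcal K_\tau|\lesssim_{l,\alpha}\tau^{-l-\frac{|\alpha|}2}\Theta_\tau.
\end{equation}
Let $F_j$ be the restriction of $F$ to $\{4^j\leq q<4^{j+1}\}$. For any probability measures $\nu_j$ on $(0,\infty)$ we have
\begin{equation}
\label{aver}
\en{\textstyle\sum_j\int\Theta_\tau*|F_j|\,d\nu_j(\tau)}\lesssim1.
\end{equation}
To see this, expand the square of the norm. Newton's theorem gives $\Gamma_\tau*|x|^{-1}\leq|x|^{-1}$, and $P_{\tau+\tau'}\lesssim P_\tau+P_{\tau'}$. So the resulting kernel is dominated by a sum of two kernels covered by Lemma \ref{newton}.

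Put $\tau_j:=4^{-j}/n$ and $w:=z\sum_j\int_0^{\tau_j}\mathcal K_\tau*F_j\,d\tau$. Then $Bw=F-\sum_j\mathcal K_{\tau_j}*F_j$. Take $\zeta\in C_0^\infty(\mathbb R^3)$, equal to $1$ near the origin and supported in a small fixed ball. The required decomposition holds with
$$
F^\sharp:=\sum_j\bigl(\zeta(2^jx)\mathcal K_{\tau_j}\bigr)*F_j,\qquad F^\flat:=iqw+\sum_j\bigl((1-\zeta(2^jx))\mathcal K_{\tau_j}\bigr)*F_j.
$$
If $y$ lies in the spatial support of $F_j$, then $k\lesssim8^j$, and so $|q(x)|\lesssim4^j(1+4^j|x-y|^2)$ for all $x$. Also $|x|^2/\tau_j\gtrsim n$ on the support of $1-\zeta(2^jx)$. Thus (\ref{gauss}) and (\ref{aver}) give $\en{F^\flat}\lesssim n^{-1}$ and $\en{F^\sharp}\lesssim1$.

If the support of $\zeta$ is small enough, the $j$-th term of $F^\sharp$ is supported in $(E\cap E_j)\times\mathbb R$. By (\ref{gauss}), the derivative bounds in the definition of regularity hold with
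$$
F^*:=c_n\sum_j\mathbf 1_{E_j}\,\Theta_{\tau_j}*|F_j|.
$$
For small $c_n$ this function has the required norms. For $\en{F^*}$ this is (\ref{aver}). For $\|s^{-1}F^*\|_2$ it follows from Lemma \ref{newton}, since $4^{-j}\Theta_{\tau_j}*\Theta_{\tau_j}\lesssim n|x|^{-1}P_{2\tau_j}$ and $\sum_j\en{F_j}^2\leq1$.

Finally, $|w|\lesssim\int_0^1\Theta_\tau*|F|\,d\tau$. The kernel $\int_0^1\Theta_\tau d\tau$ and its convolution square are both dominated by $\int_0^\infty\Theta_\tau d\tau$. Lemma \ref{newton} applies to the latter kernel, because $\int_0^\infty\tau^{-\frac32}e^{-cd^2/\tau}d\tau\approx d^{-1}$. This gives both bounds for $w$. \qed

\end{document}
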